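# Spectral pollution by smooth boundaries and the boundary layer spectrum of Allaire and Conca

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of the spectra of periodic and almost periodic elliptic operators on dilated domains $R\Omega\subset\mathbb R^d$, $d\ge2$. If $\partial\Omega$ is of class $C^1$, then for Dirichlet and Neumann conditions the eigenvalues fill every spectral gap, along every sequence $R\to\infty$. This determines the limit spectrum of Allaire and Conca for smooth domains. Among convex domains, only rational polytopes can preserve a gap of a periodic Dirichlet problem. We also prove a Weyl law of surface order for the eigenvalues in the gaps.

## 1. Introduction

Let $a$ be a bounded, measurable, uniformly elliptic and $\mathbb Z^d$-periodic matrix function. Consider $A_\varepsilon=-\operatorname{div}a(x/\varepsilon)\nabla$ in a bounded domain $\Omega\subset\mathbb R^d$. Its eigenvalues of order $\varepsilon^{-2}$ are not described by the homogenised operator. Allaire and Conca [1] proved that, along subsequences,
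$$\lim_{\varepsilon\to0}\varepsilon^2\sigma(A_\varepsilon)=\sigma_{\rm Bloch}\cup\sigma_{\rm boundary}.\tag{1.1}$$
Here $\sigma_{\rm Bloch}$ is the band spectrum of $-\operatorname{div}a\nabla$ in $\mathbb R^d$. The *boundary layer spectrum* $\sigma_{\rm boundary}$ is defined implicitly, through eigenfunctions that concentrate at $\partial\Omega$. They described it for rectangles made of whole cells, see [1, 2]. This left open what the limit (1.1) is for a general smooth domain, and whether it depends on the subsequence. We know of no later solution.

We prove that for $d\ge2$ and every bounded $C^1$ domain,
$$\lim_{\varepsilon\to0}\varepsilon^2\sigma(A_\varepsilon)=[0,\infty),\tag{1.2}$$
without passing to a subsequence. After rescaling, this is a statement about domain truncation: *every* point of *every* gap is a point of spectral pollution.

The results go beyond (1.2) in four ways:

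1. They cover almost periodic coefficients and, in probability, stationary ergodic ones.
2. They hold for Dirichlet and Neumann conditions.
3. In the Dirichlet case we characterise the convex domains for which they hold.
4. We find the limit distribution of the spurious Dirichlet eigenvalues.

For $d=1$, Castro and Zuazua [6] showed that each non-negative number is a limit along a suitably chosen sequence. Cancès, Ehrlacher and Maday [5] related pollution for periodic operators to surface states. The closest earlier result is due to Gontier [8]: a periodic Schrödinger operator in the plane, cut along a line of irrational slope, has edge spectrum in the whole of each gap. Together with Lemma 2.5 below, it yields our Dirichlet result for planar periodic Schrödinger operators and domains with an irrational normal. The idea that a moving boundary or interface pushes spectrum across a gap appears in [8], and earlier in work of Kellendonk [11] and of Hempel and Kohlmann [9]. Our version of it (Proposition 2.6) needs no periodicity and no regularity of the coefficients.

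The approach comes from Bögli [3], who extended an idea of [4]. She showed that under generalised strong resolvent convergence of selfadjoint operators, pollution lies in the *limiting essential spectrum*
$$\sigma_{\rm ess}\big((T_k)_k\big)=\big\{\lambda:\ \|(T_k-\lambda)u_k\|\to0\text{ along a subsequence, for unit vectors }u_k\rightharpoonup0\big\}.$$
We follow these weakly null vectors to the boundary, as in the method of limit operators [12]. Recentred at a boundary point, the same sequence of operators converges in generalised strong resolvent sense to a half-space operator. The half-space operators with a given gap form a closed, translation invariant family. This forces the family to be so large that it contains a moving boundary, and a moving boundary cannot keep a gap open.

Section 2 contains the convergence result (Theorem 2.3), and Section 3 the Weyl law (Theorem 3.2). In Section 4 we apply them to homogenisation and treat defects and random media. The Neumann result is proved only for $C^1$ domains, and the Weyl law only for Dirichlet conditions.

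Throughout, $d\ge2$. For a fixed $\alpha\ge1$, let $\mathcal C$ be the set of measurable pairs $c=(a,V)$ on $\mathbb R^d$ with $a$ real symmetric, $\alpha^{-1}\le a\le\alpha$ and $0\le V\le\alpha$. It carries the topology of $L^1_{\rm loc}$. For open $U\subset\mathbb R^d$ the form
$$h(u,v)=\int_U\big(a\nabla u\cdot\nabla\bar v+Vu\bar v\big),\qquad h[u]:=h(u,u),$$
on $W^{1,2}_0(U)$ or $W^{1,2}(U)$ defines the selfadjoint operator $T^D_{c,U}$ or $T^N_{c,U}$, respectively. We drop the superscript when a statement holds for both. Functions on $U$ are extended by zero, and $P_U$ is the projection of $L^2(\mathbb R^d)$ onto $L^2(U)$. For a unit vector $n$ put $\Pi_n=\{x:x\cdot n<0\}$.

A *medium* consists of a compact metrisable abelian group $X$, a continuous homomorphism $\iota:\mathbb R^d\to X$ with dense range, and a continuous map $X\ni\theta\mapsto c_\theta\in\mathcal C$ with $c_{\theta+\iota(y)}=c_\theta(\cdot+y)$. We write $\theta+y$ for $\theta+\iota(y)$, and $d\theta$ for normalised Haar measure. Periodic coefficients correspond to $X=\mathbb R^d/\mathbb Z^d$; quasi-periodic and limit-periodic ones are also included. We abbreviate $T_{\theta,U}=T_{c_\theta,U}$ and $T_{\theta,n}=T_{\theta,\Pi_n}$. Translation gives the unitary equivalence
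$$T_{\theta,U+y}\cong T_{\theta+y,U}.\tag{1.3}$$
By (1.3) and Lemma 2.5, $\Sigma:=\sigma(T_{\theta,\mathbb R^d})$ does not depend on $\theta$. We set $\lambda_0=\min\Sigma$.

## 2. Convergence of the spectra

Subsection 2.1 states the result. Subsection 2.2 develops the necessary properties of half-space operators. Subsection 2.3 gives the proof and an example showing that a geometric assumption is needed.

### 2.1. Main convergence result

**Definition 2.1.** For open sets we write $U_k\to U$ if each compact subset of $U$ eventually lies in $U_k$, and each compact subset of $\mathbb R^d\setminus\overline U$ is eventually disjoint from $U_k$. A unit vector $n$ is a *normal* of $\Omega$ if $R(\Omega-x)\to\Pi_n$ as $R\to\infty$ for some $x\in\partial\Omega$.

If $\Omega$ is bounded and of class $C^1$, then every unit vector $n$ is a normal: take a point where $x\cdot n$ is maximal.

**Definition 2.2.** Each non-trivial character $\gamma$ of $X$ satisfies $\gamma(\iota(y))=e^{i\xi\cdot y}$ for some $\xi\ne0$, called a *frequency*. A unit vector is *resonant* if it is parallel to a frequency.

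There are only countably many resonant directions. In the periodic case they are the rational ones.

**Theorem 2.3.** *Let $\Omega\subset\mathbb R^d$ be bounded and open.*

i) *Assume that $\Omega$ has infinitely many normals, or one non-resonant normal. Then for every non-empty open interval $I\subset(\lambda_0,\infty)$ there is $R_I$ such that*
$$I\cap\sigma(T^D_{\theta,R\Omega})\ne\emptyset,\qquad R\ge R_I,\quad\theta\in X.\tag{2.1}$$
*Consequently, for every $E>\lambda_0$, the set $\sigma(T^D_{\theta,R\Omega})\cap[\lambda_0,E]$ converges to $[\lambda_0,E]$ in the Hausdorff metric, uniformly in $\theta$.*

ii) *If $\Omega$ is of class $C^1$, then* (2.1) *holds also for $T^N_{\theta,R\Omega}$.*

iii) *Let $\Omega$ be convex. Then the conclusion of* i) *holds for all $\mathbb Z^d$-periodic media if and only if $\Omega$ is not a polytope whose facets all have rational normals.*

**Remark 2.4.** If $0\in\Omega$ and $R_k\to\infty$, then $T^D_{\theta,R_k\Omega}$ converges to $T_{\theta,\mathbb R^d}$ in generalised strong resolvent sense. By claim i) and [3, Theorem 2.3], the limiting essential spectrum of this sequence contains all gaps of $\Sigma$, whatever the choice of $(R_k)$.

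### 2.2. Properties of half-space operators

We repeatedly use the identity
$$h[\chi u]=\operatorname{Re}h(u,\chi^2u)+\int(a\nabla\chi\cdot\nabla\chi)\,|u|^2\tag{2.2}$$
for real Lipschitz functions $\chi$. The first lemma is a standard stability statement.

**Lemma 2.5.** *Let $c_k\to c$ in $\mathcal C$. Assume that $U_k=U$ for all $k$, or that $U_k\to U$ where $U$ is a half-space or $\mathbb R^d$. Then*
$$(T_{c_k,U_k}+1)^{-1}P_{U_k}\to(T_{c,U}+1)^{-1}P_U\quad\text{strongly}.$$
*Hence $\phi(T_{c_k,U_k})P_{U_k}\to\phi(T_{c,U})P_U$ strongly for $\phi\in C_c(\mathbb R)$. An open interval that misses $\sigma(T_{c_k,U_k})$ for infinitely many $k$ also misses $\sigma(T_{c,U})$.*

*Proof.* Let $u_k=(T_{c_k,U_k}+1)^{-1}P_{U_k}f$. Both $u_k$ and $\nabla u_k$, extended by zero, are bounded in $L^2(\mathbb R^d)$. Along a subsequence they converge weakly. The limits vanish outside $U$, and in $U$ they are a function $u$ and its gradient. In the Dirichlet case $u\in W^{1,2}_0(U)$; for a half-space this holds because $u\in W^{1,2}(\mathbb R^d)$ vanishes outside $U$.

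If $U_k=U$, let $\varphi$ be any element of the form domain. Otherwise take $\varphi\in C_c^\infty(U)$ in the Dirichlet case and $\varphi\in C_c^\infty(\mathbb R^d)$ in the Neumann case. Since $a_k\nabla\varphi\to a\nabla\varphi$ and $V_k\varphi\to V\varphi$ in $L^2$, we can pass to the limit in the weak equation. This gives $u=(T_{c,U}+1)^{-1}P_Uf$. Moreover,
$$h_k[u_k]+\|u_k\|^2=\langle f,u_k\rangle\to\langle f,u\rangle=h[u]+\|u\|^2.$$
The weak convergence of $a_k^{1/2}\nabla u_k$ and $V_k^{1/2}u_k$ yields $\liminf h_k[u_k]\ge h[u]$. Thus $\limsup\|u_k\|\le\|u\|$, and $u_k\to u$ in norm. The other claims follow from the continuous functional calculus for the resolvents. ∎

The next result shows that a moving Dirichlet boundary meets every energy.

**Proposition 2.6.** *Let $c\in\mathcal C$, let $n$ be a unit vector and put $U_s=\{x\cdot n<s\}$. For every $\lambda>\min\sigma(T_{c,\mathbb R^d})$ there is $s\in\mathbb R$ with $\lambda\in\sigma(T^D_{c,U_s})$.*

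*Proof.* Let $q[v]=h[v]+\|v\|^2$ and $G_s=(T^D_{c,U_s}+1)^{-1}P_{U_s}$. Then
$$\langle G_sf,f\rangle=\max\big\{2\operatorname{Re}\langle f,v\rangle-q[v]:\ v\in W_0^{1,2}(U_s)\big\},\tag{2.3}$$
so $G_s$ increases with $s$.

*Step 1: $s\mapsto G_s$ is norm continuous.* Let $0<\delta<1$, $\|f\|=1$ and $w=(G_{s+\delta}-G_s)f$. Then $w\in W^{1,2}_0(U_{s+\delta})$ is $q$-orthogonal to $W^{1,2}_0(U_s)$, and $q[w]\le1$. With $t=s+\delta-x\cdot n$, Hardy's inequality gives
$$\int|w|^2t^{-2}\le4\|\nabla w\|^2\le4\alpha.$$
Let $\chi=0$ for $t\le\delta$, let $\chi=1$ for $t\ge\sqrt\delta$, and let $\chi=2\log(t/\delta)/|\log\delta|$ in between. Then $\chi^2w\in W^{1,2}_0(U_s)$, and (2.2) yields
$$\|\chi w\|^2\le q[\chi w]\le\frac{16\alpha^2}{\log^2\delta}.$$
Also $\|(1-\chi)w\|^2\le\delta\int|w|^2t^{-2}\le4\alpha\delta$. Both bounds tend to zero with $\delta$.

*Step 2: transport of a spectral subspace.* Choose $u\in C_c^\infty(\mathbb R^d)$ with $h[u]<\lambda\|u\|^2$, and $s_0<s_1$ with $\operatorname{supp}u\subset\{s_0<x\cdot n<s_1\}$. Suppose that the claim is false. Then $\mu=(\lambda+1)^{-1}$ lies in the resolvent set of every $G_s$, and the spectral projections $E_s=1_{(\mu,\infty)}(G_s)$ are norm continuous.

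Put $\mathcal M=\operatorname{ran}E_{s_0}\subset L^2(U_{s_0})$. Since $G_{s_0}-\mu\le G_s-\mu\le E_s$ for $s\ge s_0$, there is $b>0$ with
$$\|E_sf\|\ge b\|f\|,\qquad f\in\mathcal M,\quad s\in[s_0,s_1].$$
In particular $E_s\mathcal M$ is closed.

Assume that $E_s\mathcal M=\operatorname{ran}E_s$, and let $g\in\operatorname{ran}E_{s'}$. Choose $f\in\mathcal M$ with $E_sf=E_sg$. Then
$$\|E_{s'}f-g\|=\|(E_{s'}-E_s)(f-g)\|\le(1+b^{-1})\|E_{s'}-E_s\|\,\|g\|.$$
If $(1+b^{-1})\|E_{s'}-E_s\|<1$, no non-zero $g$ is orthogonal to $E_{s'}\mathcal M$, so $E_{s'}\mathcal M=\operatorname{ran}E_{s'}$. Starting at $s_0$, finitely many such steps give $E_{s_1}\mathcal M=\operatorname{ran}E_{s_1}$.

*Step 3: one more positive direction.* Let $\beta=\|u\|^2/q[u]>\mu$ and $f\in\mathcal M$. Insert $v=G_{s_0}f+\beta u$ in (2.3). As $u$ vanishes on $U_{s_0}$, we get
$$\langle G_{s_1}(f+u),f+u\rangle\ge\langle G_{s_0}f,f\rangle+\beta\|u\|^2>\mu\|f+u\|^2.$$
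Thus $E_{s_1}(f+u)\ne0$ for all $f\in\mathcal M$. This contradicts $E_{s_1}u\in E_{s_1}\mathcal M$. ∎

Hyperplanes with non-resonant or distinct normals become dense in $X$.

**Lemma 2.7.** *Let $(n_j)$ be a constant non-resonant sequence, or a sequence of pairwise distinct unit vectors. Let $O\subset X$ be open and non-empty. For all large $j$, the set $\theta+n_j^\perp$ meets $O$ for every $\theta\in X$.*

*Proof.* Let $\mu_j$ be the normalised Haar measure of the closure of $\iota(n_j^\perp)$. A character with frequency $\xi\neq0$ has $\mu_j$-integral zero unless $n_j$ is parallel to $\xi$. This happens for at most two $j$. Approximation by linear combinations of characters gives
$$\int g(\theta+\cdot)\,d\mu_j\to\int_X g\,d\theta,\qquad g\in C(X),$$
uniformly in $\theta$. Now take a non-zero $g\ge0$ supported in $O$. ∎

For Neumann conditions there is no monotonicity in the domain. We replace it by an argument with balls, based on the following estimate.

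**Lemma 2.8.** *Let $T=T_{c,U}$ have form $h$, and let $0\le\lambda\le E$ with $\operatorname{dist}(\lambda,\sigma(T))\ge\gamma>0$. Let $\chi$ be real and Lipschitz, and $u\in W^{1,2}_{\rm loc}(U)$. Assume that $\chi u\in\mathcal D(h)$ and that $h(u,\chi v)=\lambda\langle u,\chi v\rangle$ for all $v\in\mathcal D(h)$. Then*
$$\|\chi u\|\le C(\alpha,\gamma,E)\,\big\|(|u|+|\nabla u|)\,|\nabla\chi|\big\|.$$

*Proof.* The function $v=(T-\lambda)^{-1}\chi u$ satisfies $\|v\|_{W^{1,2}}\le C\|\chi u\|$, and
$$\|\chi u\|^2=h(\chi u,v)-h(u,\chi v)=\int\big(u\,a\nabla\chi\cdot\nabla\bar v-\bar v\,a\nabla u\cdot\nabla\chi\big).$$
Apply the Cauchy–Schwarz inequality. ∎

**Proposition 2.9.** *Every non-empty open interval $I\subset(\lambda_0,\infty)$ meets $\sigma(T^N_{\theta,n})$ for some $\theta$ and $n$.*

*Proof.* Suppose not. Since $\Pi_n+kn\to\mathbb R^d$, Lemma 2.5 shows that $I\cap\Sigma=\emptyset$ as well. Fix $\theta\in X$ and $\lambda\in I$, and let $B_R$ be the ball of radius $R$ about $0$.

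*Step 1: $\lambda\notin\sigma(T^N_{\theta,B_R})$ for large $R$.* Otherwise there are eigenfunctions $u_k$ for $\lambda$ on balls $B_{R_k}$ with $R_k\to\infty$. Normalise them so that $\max_y\|u_k\|_{L^2(B_1(y))}=1$, and let $y_k$ be a maximiser. By (2.2), the $L^2$ norms of $\nabla u_k$ on unit balls are uniformly bounded.

Pass to a subsequence. If $\operatorname{dist}(y_k,\partial B_{R_k})\to\infty$, put $z_k=y_k$. If this distance stays bounded, let $z_k$ be the nearest boundary point. We may assume that $\theta+z_k\to\theta'$, that $B_{R_k}-z_k\to U$ with $U=\mathbb R^d$ or $U=\Pi_n$, and that $u_k(\cdot+z_k)$ and its gradient converge weakly in $L^2_{\rm loc}$.

As in Lemma 2.5, the limit $u$ satisfies $h(u,\varphi)=\lambda\langle u,\varphi\rangle$ for all $\varphi\in C_c^\infty(\mathbb R^d)$, where $h$ is the form of $T^N_{\theta',U}$. The norms of $u$ and $\nabla u$ on unit balls are uniformly bounded.

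The limit is not zero. Indeed, the convergence is strong on compact subsets of $U$, by Rellich's theorem. By the one-dimensional Sobolev inequality along radii, the part of $B_1(y_k)$ within distance $\delta$ of the sphere carries only $O(\delta)$ of the mass of $|u_k|^2$.

Now let $\chi=e^{-\delta|x|}$ with $0<\delta\le1$. By density, the equation for $u$ extends to test functions $\chi v$ with $v\in W^{1,2}(U)$. From (2.2) we get $\|\chi\nabla u\|\le C\|\chi u\|$. Lemma 2.8 then gives $\|\chi u\|\le C\delta\|\chi u\|$, which is impossible for small $\delta$.

*Step 2: counting.* Rescaled to $B_1$, the operator $T^N_{\theta,B_R}$ has coefficients $R^{-2}a_\theta(R\,\cdot)$ and $V_\theta(R\,\cdot)$, which are continuous in $R$ with values in $L^1(B_1)$. By Lemma 2.5, the resolvents are strongly continuous in $R$. Locally in $R$ they map the unit ball into a fixed compact set. Being selfadjoint, they are therefore norm continuous. By Step 1, the number of eigenvalues below $\lambda$ is constant for large $R$.

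On the other hand, choose $u\in C_c^\infty(\mathbb R^d)$ with $h_\theta[u]<\lambda\|u\|^2$. As $X$ is compact, there are $y_j$ with $|y_j|\to\infty$ and $\iota(y_j)\to0$. Infinitely many of the translates $u(\cdot-y_j)$ have disjoint supports and satisfy the same inequality. By the min-max principle, the number of eigenvalues below $\lambda$ tends to infinity with $R$. This is a contradiction. ∎

### 2.3. Proof of the convergence result and an example

*Proof of Theorem 2.3.* i), ii) Suppose that $I$ misses $\sigma(T_{\theta_k,R_k\Omega})$ for some $\theta_k\in X$ and $R_k\to\infty$. For the boundary condition in question, define
$$\mathcal F=\{(\theta,n):\ I\cap\sigma(T_{\theta,n})=\emptyset\}.$$
This set is closed by Lemma 2.5. By (1.3), it is invariant under $(\theta,n)\mapsto(\theta+y,n)$ for $y\in n^\perp$.

Let $n$ be a normal of $\Omega$, attained at $x\in\partial\Omega$. We have
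$$T_{\theta_k,R_k\Omega}\cong T_{\theta_k+R_kx,\,R_k(\Omega-x)}.$$
If $\theta$ is a limit point of $(\theta_k+R_kx)$, then $(\theta,n)\in\mathcal F$ by Lemma 2.5. So $\mathcal F$ contains a point over each normal.

Now let $n_j\to n$ be a sequence of normals as in Lemma 2.7. That lemma, with the invariance and closedness of $\mathcal F$, shows that $X\times\{n\}\subset\mathcal F$.

Under the assumptions of i), such a sequence exists. Then $I$ misses the spectrum of $T^D_{\theta+sn,n}\cong T^D_{\theta,\Pi_n+sn}$ for all $s$, contrary to Proposition 2.6. This proves (2.1). The Hausdorff convergence follows by covering $(\lambda_0,E)$ with finitely many short intervals.

Under the assumptions of ii), every unit vector is a limit of pairwise distinct normals, because $d\ge2$. Hence $\mathcal F=X\times S^{d-1}$, contrary to Proposition 2.9.

iii) A convex body is the intersection of its supporting half-spaces at the boundary points with a unique supporting hyperplane. At such points the outer normal is a normal in the sense of Definition 2.1. So if the assumption of i) fails for a convex $\Omega$, then $\Omega$ is a polytope with rational facet normals. The converse is Example 2.10. ∎

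The example uses high contrast media, whose gaps were studied in [10].

**Example 2.10.** Let the facets of the convex polytope $\Omega$ lie in the hyperplanes $\xi_j\cdot x=b_j$, where $\xi_j\in\mathbb Z^d\setminus\{0\}$. Choose a ball $D$ with $\overline D\subset Q:=(0,1)^d$ such that no $\xi_j\cdot x$ takes an integer value on $\overline D$. Let $V=0$, let $a=1$ on $D+\mathbb Z^d$, and let $a=K$ elsewhere. Denote by $\mu>0=\lambda_0$ the first Dirichlet eigenvalue of $-\Delta$ on $D$.

We claim that there are $K\ge1$ and $\mu'>\mu$ such that
$$\int_Qa|\nabla u|^2\ge\mu'\int_Q|u|^2\qquad\text{whenever}\quad\int_Qu=0\quad\text{or}\quad u|_D=0.\tag{2.4}$$
Otherwise, let $K\to\infty$ and use Rellich's theorem. We obtain a function $u=\text{const}+v$ with $v\in W_0^{1,2}(D)$, $\|u\|=1$ and $\|\nabla v\|^2\le\mu$, which satisfies one of the two constraints. The second constraint forces $u=0$. The first gives $\|v\|^2=1+|\int v|^2$, so that $v$ is a ground state of $D$ with mean zero. Both are impossible.

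By Dirichlet's approximation theorem there are $R_k\to\infty$ with $\operatorname{dist}(R_kb_j,\mathbb Z)\to0$ for all $j$. For large $k$, each ball $D+m$, $m\in\mathbb Z^d$, lies either inside or outside $R_k\Omega$. Let $M$ be the number of those inside.

Their ground states show that $T^D_{0,R_k\Omega}$ has at least $M$ eigenvalues in $[0,\mu]$. If $u\in W^{1,2}_0(R_k\Omega)$ has mean zero on the corresponding $M$ cells, then (2.4) applies on every cell. So at most $M$ eigenvalues lie below $\mu'$. Hence $(\mu,\mu')$ contains no eigenvalue of $T^D_{0,R_k\Omega}$.

## 3. Distribution of the eigenvalues in a gap

Here we consider Dirichlet conditions only. We state the Weyl law, establish two properties of local traces, and then give the proof.

### 3.1. Main counting result

Fix a component $J$ of $(\lambda_0,\infty)\setminus\Sigma$ and a non-zero function $\phi\in C_c(J)$ with $\phi\ge0$.

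**Definition 3.1.** For Borel sets $B\subset\mathbb R^d$ put
$$m_{\theta,U}(B)=\big\|1_B\sqrt\phi\,(T^D_{\theta,U})P_U\big\|_{\rm HS}^2,$$
where $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. Let $Z_n\subset\Pi_n$ be the half-cylinder over a unit cube of $n^\perp$. The *surface density of states* in direction $n$ is
$$\kappa_n(\phi)=\int_X m_{\theta,\Pi_n}(Z_n)\,d\theta\in[0,\infty].$$

**Theorem 3.2.** *Let $\Omega$ be bounded and of class $C^1$. Assume that the outer normal $n(x)$ is non-resonant for almost every $x\in\partial\Omega$. Let $\lambda_j(R)$ be the eigenvalues of $T^D_{\theta,R\Omega}$, counted with multiplicity. Then, for every $\theta\in X$,*
$$\lim_{R\to\infty}R^{1-d}\sum_j\phi(\lambda_j(R))=\int_{\partial\Omega}\kappa_{n(x)}(\phi)\,dS(x),$$
*and this number is finite and strictly positive.*

Thus the rescaled counting measures converge vaguely on $J$ to a Radon measure whose support is all of $J$. The assumption holds for strictly convex $C^1$ domains and for domains with real-analytic boundary.

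### 3.2. Properties of local traces

Nash's inequality gives $\|e^{-T^D_{\theta,U}}\|_{L^2\to L^\infty}\le C(d,\alpha)$ for all open $U$, see [7, Section 2.4]. Therefore, for bounded $\psi$ with compact support,
$$\|1_B\psi(T^D_{\theta,U})P_U\|_{\rm HS}^2\le C_\psi|B|.\tag{3.1}$$
In particular, the measures $m_{\theta,U}$ have uniformly bounded densities.

**Lemma 3.3.** *If $\theta_k\to\theta$ and $U_k\to\Pi_n$, then $\int\eta\,dm_{\theta_k,U_k}\to\int\eta\,dm_{\theta,\Pi_n}$ for all $\eta\in C_c(\mathbb R^d)$.*

*Proof.* By (3.1) it suffices to prove convergence on each cube $Q$. Write $T_k=T^D_{\theta_k,U_k}$ and $S_k=\sqrt\phi(T_k)P_{U_k}$. Let $Q'$ be the doubled cube. By (2.2),
$$\|u\|^2_{W^{1,2}(Q)}\le C\big(\|u\|^2_{L^2(Q')}+\|T_ku\|^2_{L^2(Q')}\big),\qquad u\in\mathcal D(T_k).$$
Apply this to $u=S_kf_i$, for an orthonormal basis $(f_i)$ of $L^2(\mathbb R^d)$, and sum over $i$. By (3.1), the sum of the right-hand sides is bounded uniformly in $k$.

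Let $(e_l)$ be an orthonormal eigenbasis of the Neumann Laplacian on $Q$, with eigenvalues $\nu_l\to\infty$. As $S_k$ is selfadjoint, we obtain
$$\sum_l(1+\nu_l)\|S_ke_l\|^2=\sum_i\|S_kf_i\|^2_{W^{1,2}(Q)}\le C.$$
So the series $m_{\theta_k,U_k}(Q)=\sum_l\|S_ke_l\|^2$ has uniformly small tails. Its terms converge by Lemma 2.5. ∎

Write $m_R=m_{\theta,R\Omega}$ and $d_R=\operatorname{dist}(\cdot,\partial(R\Omega))$. The total mass of $m_R$ is $M_R=\sum_j\phi(\lambda_j(R))$.

**Lemma 3.4.** *For $R,L\ge1$ we have $m_R(\{d_R\ge L\})\le CL^{-2}M_R$ and $M_R\le CR^{d-1}$.*

*Proof.* Let $u$ be a normalised eigenfunction with eigenvalue in $\operatorname{supp}\phi$. Apply Lemma 2.8 to $T_{\theta,\mathbb R^d}$ and
$$\chi=\min\{1,\ L^{-1}\operatorname{dist}(\cdot,\mathbb R^d\setminus R\Omega)\}.$$
This gives $\|\chi u\|\le C/L$, and summing over the eigenfunctions proves the first claim. For a fixed large $L$ we conclude from (3.1) that $M_R\le2m_R(\{d_R<L\})\le CR^{d-1}$. ∎

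### 3.3. Proof of the counting result

*Proof of Theorem 3.2.* Choose a radial, non-increasing $\eta\in C_c(\mathbb R^d)$ such that $w(t):=\int_{\mathbb R^{d-1}}\eta(y',t)\,dy'$ satisfies $w(0)=1$. Fix $L\ge1$ and put $\eta_L=L^{1-d}\eta(\cdot/L)$.

*Step 1: reduction to the boundary.* Since $\partial\Omega$ is compact and $C^1$,
$$\int_{\partial(R\Omega)}\eta_L(y-z)\,dS(z)-w(d_R(y)/L)\to0,\qquad R\to\infty,$$
uniformly in $y$. Integrate against $m_R$ and use Lemma 3.4. This yields
$$R^{1-d}\int w(d_R/L)\,dm_R=\int_{\partial\Omega}\Big(\int\eta_L\,dm_{\theta+Rx,\,R(\Omega-x)}\Big)dS(x)+o(1).$$
By Lemma 3.3, the function $F(\theta',n)=\int\eta_L\,dm_{\theta',\Pi_n}$ is continuous on $X\times S^{d-1}$. By the same lemma and the compactness of $X$, the inner integral differs from $F(\theta+Rx,n(x))$ by $o(1)$ for each $x$. Dominated convergence gives
$$R^{1-d}\int w(d_R/L)\,dm_R=\int_{\partial\Omega}F(\theta+Rx,n(x))\,dS(x)+o(1).\tag{3.2}$$

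*Step 2: equidistribution.* Let $\xi$ be a frequency and $g\in C(S^{d-1})$. By assumption, the tangential gradient of $\xi\cdot x$ is non-zero almost everywhere on $\partial\Omega$. Near each such point, $\xi\cdot x$ can be taken as one of the local coordinates. The Riemann–Lebesgue lemma therefore gives
$$\int_{\partial\Omega}e^{iR\xi\cdot x}g(n(x))\,dS(x)\to0.$$
Finite sums of products $\gamma(\theta')g(n)$, with $\gamma$ a character, are dense in $C(X\times S^{d-1})$. So (3.2) converges to
$$\int_{\partial\Omega}\int_XF(\theta',n(x))\,d\theta'\,dS(x).$$

*Step 3: the limit $L\to\infty$.* By (1.3), the measure $\int_Xm_{\theta',\Pi_n}\,d\theta'$ is invariant under translations in $n^\perp$. It is therefore the product of Lebesgue measure on $n^\perp$ and a measure $\overline m_n$ in the variable $t=-x\cdot n>0$. The total mass of $\overline m_n$ is $\kappa_n(\phi)$. Hence
$$\int_XF(\theta',n)\,d\theta'=\int_0^\infty w(t/L)\,d\overline m_n(t)\ \uparrow\ \kappa_n(\phi),\qquad L\to\infty.\tag{3.3}$$
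Splitting at $d_R=\sqrt L$ and using Lemma 3.4, we also have
$$0\le R^{1-d}\Big(M_R-\int w(d_R/L)\,dm_R\Big)\le C\big(1-w(L^{-1/2})+L^{-1}\big).$$
Let first $R\to\infty$ and then $L\to\infty$. Monotone convergence gives the claimed limit, which is finite by Lemma 3.4.

Finally, fix $n$. Proposition 2.6 provides $\theta'$ with $\phi(T^D_{\theta',n})\ne0$. Then $F(\theta',n)>0$ for large $L$. As $F$ is continuous, (3.3) shows that $\kappa_n(\phi)>0$. ∎

## 4. Applications and examples

We first return to the problem of the introduction, and then consider media that are not almost periodic.

### 4.1. High frequency homogenisation

**Theorem 4.1.** *Let $d\ge2$, let $\Omega$ be a bounded $C^1$ domain, and let $A_\varepsilon=-\operatorname{div}a(x/\varepsilon)\nabla$ with $a$ real symmetric, bounded, uniformly elliptic and periodic.*

i) *For Dirichlet or Neumann conditions and every $E>0$, the set $\varepsilon^2\sigma(A_\varepsilon)\cap[0,E]$ converges to $[0,E]$ in the Hausdorff metric as $\varepsilon\to0$. In particular, in* (1.1) *every gap of $\sigma_{\rm Bloch}$ is contained in $\sigma_{\rm boundary}$, for every sequence $\varepsilon\to0$.*

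ii) *Let $\Omega$ be strictly convex, and let $I$ be a compact interval of positive length inside a gap of $\sigma_{\rm Bloch}$. For small $\varepsilon$, the number of Dirichlet eigenvalues of $\varepsilon^2A_\varepsilon$ in $I$ lies between two positive multiples of $\varepsilon^{1-d}$.*

*Proof.* The operator $\varepsilon^2A_\varepsilon$ is unitarily equivalent to $T_{0,\varepsilon^{-1}\Omega}$ with $V=0$. Dilating a test function shows that $\lambda_0=0$. Claim i) now follows from Theorem 2.3. For claim ii), apply Theorem 3.2 to continuous functions below and above $1_I$. ∎

### 4.2. Defects and random media

**Example 4.2.** Let $W$ be real and bounded with $W(x)\to0$ as $|x|\to\infty$, and let $0\in\Omega$. For each $x\in\partial\Omega$ the translates $W(\cdot+Rx)$ tend to zero locally uniformly. Hence the proof of Theorem 2.3 shows that (2.1) also holds for $T_{\theta,R\Omega}+W$. So the defect eigenvalues of $T_{\theta,\mathbb R^d}+W$ in a gap cannot be recognised from the limit of the truncated spectra.

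Now let $c$ be a random element of $\mathcal C$ whose law is stationary and ergodic under translations of $\mathbb R^d$. Then $\lambda_0=\min\sigma(T_{c,\mathbb R^d})$ is almost surely constant.

**Theorem 4.3.** *Let $\Omega$ be bounded and of class $C^1$. For every non-empty open interval $I\subset(\lambda_0,\infty)$,*
$$\mathbb P\big(I\cap\sigma(T^D_{c,R\Omega})=\emptyset\big)\to0,\qquad R\to\infty.$$

*Proof.* The events below are closed subsets of $\mathcal C$ by Lemma 2.5, hence measurable.

We first choose a direction, following [13]. The translations form a strongly continuous unitary group on the separable space $L^2(\mathcal C,\mathbb P)$. By ergodicity, the mean zero functions invariant under $n^\perp$ form its spectral subspace for $\mathbb Rn\setminus\{0\}$. These subspaces are mutually orthogonal for distinct lines. So we can choose $n$ for which $n^\perp$ acts ergodically.

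The event $\mathcal E=\{I\cap\sigma(T^D_{c,\Pi_n})=\emptyset\}$ is invariant under $n^\perp$, so its probability is $0$ or $1$. Suppose it is $1$. Then almost surely $I$ misses $\sigma(T^D_{c,\Pi_n+sn})$ for all rational $s$, and by Lemma 2.5 for all real $s$. This contradicts Proposition 2.6. Thus $\mathbb P(\mathcal E)=0$.

Choose $x\in\partial\Omega$ with outer normal $n$. By stationarity, the probability in the claim equals $\mathbb P\big(I\cap\sigma(T^D_{c,R(\Omega-x)})=\emptyset\big)$. By Lemma 2.5, for each $c\notin\mathcal E$ this event fails for all large $R$. Dominated convergence completes the proof. ∎
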